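# Lifetime of algebraic frequency relaxation in the two-dimensional second-order Kuramoto model

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the second-order Kuramoto model (KM) on square lattices by Benedek et al. show power-law frequency autocorrelations that end in a plateau, which they ascribe to finite size. We derive a power law and a plateau from the nonlinear equations. Let $\epsilon$ be the ratio of frequency disorder to coupling, and let the noise temperature be $T=\epsilon^A$ with any $A>2$. From aligned phases, the time-integrated autocorrelation grows as $\ln t$, corresponding to the decay exponent $\rho=1$. On large lattices this law lasts for a time $\exp(\epsilon^{-4/3+o(1)})$ and then fails. The steady-state plateau, the excess frequency variance and the variance of the time-averaged frequencies all equal $\exp(-\epsilon^{-4/3+o(1)})$, uniformly in size and initial phases. A plateau therefore survives the thermodynamic limit. The proof allows vortices and rests on a bound of the number of phase slips by the dissipation. Without noise, we also prove the $\tau^{-1/2}$ tail and its amplitude in a shorter window.

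## 1. Introduction

The second-order KM is the standard reduced description of coupled generators and loads. Benedek et al. [1] asked how much of the slow frequency dynamics of a power grid comes from its spatial extent. On two-dimensional lattices they found autocorrelation tails $\tau^{-\rho}$, with $\rho=0.50(2)$ without noise and $\rho=1.0(1)$ with noise. They interpreted the late-time saturation as a finite-size effect. Their evidence is numerical, and the available theory linearizes the coupling [2,3].

In two dimensions, linearization cannot settle how long such a tail lasts. The typical phase difference of the linear solution grows as $\epsilon\sqrt{\ln t}$ [2], which suggests a lifetime $\exp(C\epsilon^{-2})$. Lee et al. [4] argued from the largest phase difference that vortices appear already at the scale $\exp(C/\epsilon)$. They also observed that pinned vortices can stop further slips, and left large lattices open. Strogatz and Mirollo [5] showed that complete locking fails on large lattices, because a region can produce more power than its boundary carries.

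Here we show that the lifetime has the intermediate exponent $4/3$. This exponent is known for the correlation length of the random-field Ising model, from the work of Ding and Wirth [6], and is related to grid matching [7]. Their estimate on random sets gives an obstruction to relaxation. Our main task is the converse: proving that the driven, inertial dynamics keeps relaxing until it meets this obstruction.

## 2. Methods

### 2.1. The second-order Kuramoto model

On the periodic $L\times L$ lattice, with $L\ge6$ and $N=L^2$, the model of [1] is
$$m\ddot\theta_i=P_i-\alpha_0\dot\theta_i+K\sum_{j\sim i}\sin(\theta_j-\theta_i)+\xi_i,\qquad \dot\theta_i(0)=P_i .$$
The white noise has $\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t')$. The injections are $P_i=\sigma\zeta_i$, with independent standard Gaussians $\zeta_i$. Their spatial mean only causes a uniform rotation, so we replace $\zeta$ by $h=\zeta-\bar\zeta$.

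Let $g=\nabla\theta$ be the phase differences along the lines, and $\nabla^*$ the adjoint of $\nabla$. In the time unit $\sqrt{m/K}$,
$$d\theta=\omega\,dt,\qquad d\omega=(\epsilon h-\alpha\omega-\nabla^*\sin g)\,dt+\sqrt{2\alpha T}\,dB,\qquad \omega(0)=b\epsilon h. \tag{1}$$
Here $B$ is a standard Brownian motion and
$$\epsilon=\sigma/K,\qquad T=D/(\alpha_0K),\qquad \alpha=\alpha_0/\sqrt{mK},\qquad b=\sqrt{mK}.$$
We fix $\alpha,b>0$. Positive constants $c,C$ depend only on these two numbers and may change between lines.

The symbol $\mathbb E$ averages over the noise, and $\mathbf E$ over the disorder and the initial phases. Norms without a subscript are Euclidean. The initial phases are arbitrary and enter through
$$\Delta=1+\frac{1}{N\epsilon^2}\,\mathbf E\sum_e\big(1-\cos g_e(0)\big).$$
Aligned phases give $\Delta=1$.

### 2.2. Temporal correlations

Let $\Omega(t)$ be the variance of the frequencies over the nodes, averaged with $\mathbf E\mathbb E$. We use the two autocorrelations of [1], with reference time $t_0=0$:
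$$\bar C_\omega(\tau)=\frac{\mathbf E\mathbb E\langle\omega(\tau),\omega(0)\rangle}{N\,\Omega(0)},\qquad C_\omega(\tau)=\bar C_\omega(\tau)\sqrt{\frac{\Omega(0)}{\Omega(\tau)}} .$$
The mean work done by the injections is $W(t)=\epsilon\,\mathbb E\langle h,\theta(t)-\theta(0)\rangle$. It determines the windowed integral
$$\mathcal I(t)=\int_0^t\Big(1-\frac\tau t\Big)\bar C_\omega(\tau)\,d\tau=\frac{1}{b\epsilon^2(N-1)\,t}\int_0^t\mathbf E W(s)\,ds. \tag{2}$$
For a tail $\tau^{-\rho}$, the function $\mathcal I$ grows as a power if $\rho<1$, as $\ln t$ if $\rho=1$, and stays bounded if $\rho>1$. A plateau makes it grow linearly.

### 2.3. Results quoted from the literature

For $A\subset\mathbb Z^2$, write $\zeta(A)=\sum_{i\in A}\zeta_i$ and let $\partial A$ be its edge boundary. Let $\mathcal S_n$ be the maximum of $\zeta(A)/|\partial A|$ over connected $A\subset[-n,n]^2$ containing the origin. For $n\ge3$,
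$$c(\ln n)^{3/4}\le\mathbf E\mathcal S_n\le C(\ln n)^{3/4},\qquad \mathbf P(|\mathcal S_n-\mathbf E\mathcal S_n|>x)\le2e^{-8x^2}. \tag{3}$$
The first statement is the greedy lattice animal theorem in [6]. The second is Gaussian concentration, since $|\partial A|\ge4\sqrt{|A|}$.

For $T>0$ and fixed $L,h$, Eq. (1) with phases modulo $2\pi$ has a unique stationary law. Expectations of polynomially bounded observables converge to it from every initial state [8, Proposition 1].

We also use the Gaussian logarithmic Sobolev inequality [9] and the entropy inequality
$$\mathbb E_\nu\phi\le\operatorname{Ent}(\nu|\nu')+\ln\mathbb E_{\nu'}e^\phi .$$

## 3. Results

### 3.1. Decay law, lifetime and plateau

Put $\Lambda=\ln(1/T)$ and $\Gamma=1/(\epsilon\Lambda^4)$. For a sufficiently large constant $C_0$, we assume
$$0<T<1/e,\qquad T\Lambda\le\epsilon^2,\qquad \Gamma\ge C_0. \tag{4}$$
With a small constant $c_0$ and a large constant $C_1$, define
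$$t_-=\exp(c_0\Gamma^{4/3}),\qquad t_+=\exp(C_1\epsilon^{-4/3}).$$
If $T=\epsilon^A$ with $A>2$, then (4) holds for small $\epsilon$, and both times are $\exp(\epsilon^{-4/3+o(1)})$.

**Theorem 1 (relaxation).** *Assume (4). For $t\ge4$ and $t_L=\min(t,L^2)$,*
$$c\ln t_L-C\Delta\ \le\ \mathcal I(t)\ \le\ C\,(\Delta+\ln t_L+t/t_-). \tag{5}$$
*If $L^2\ge t_+$, then also*
$$\mathcal I(t)\ge t/t_+-C\Delta. \tag{6}$$
*Both lower bounds remain true for $T=0$ and $\epsilon\le1$.*

Thus, from aligned phases, $\mathcal I(t)\asymp\ln t$ for $C\le t\le\min(L^2,t_-)$.

Let $\bar\omega_i$ be the stationary mean frequency of node $i$. Define
$$V=N^{-1}\mathbf E\|\bar\omega\|^2,\qquad \Omega_{\rm ex}=\Omega(\infty)-T(1-1/N).$$
The term subtracted in $\Omega_{\rm ex}$ is the frequency variance in thermal equilibrium.

**Theorem 2 (steady state).** *Assume (4). For all initial phases,*
$$\bar C_\omega(\infty)=\frac{\alpha N}{b(N-1)}\,\frac{\Omega_{\rm ex}}{\epsilon^2}.$$
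*If $L^2\ge t_+$, then*
$$\epsilon^2/t_+\ \le\ V\ \le\ \Omega_{\rm ex}\ \le\ C\epsilon^2/t_- . \tag{7}$$
*If $L^2\le t_-$, then $0\le\Omega_{\rm ex}\le C\epsilon^2e^{-c\Gamma^2}$.*

For $T=\epsilon^A$, the plateaus of $\bar C_\omega$ and $C_\omega$ are therefore $\exp(-\epsilon^{-4/3+o(1)})$ on all large lattices. They are much lower on small ones.

The last statement makes the linear theory [2,3] rigorous before any slip occurs. It is proved in Appendix D.

**Proposition 3 (no noise).** *Let $T=0$, $\theta(0)=0$ and $\tau\ge1$. If $\delta=1/\tau+\tau/L^2+\epsilon^2(\ln L)^{7/2}\le c$, then*
$$\Omega(\tau)=\frac{\epsilon^2(1+O(\delta))}{8\pi\alpha\tau},\qquad \bar C_\omega(\tau)=\frac{1+O(\delta)}{4\pi b\tau},\qquad C_\omega(\tau)=\sqrt{\frac{\alpha}{2\pi\tau}}\,(1+O(\delta)).$$

### 3.2. Free-energy balance

Fix $h$ and the initial state. Let
$$H=\tfrac12\|\omega\|^2+\sum_e(1-\cos g_e),\qquad E(t)=\mathbb EH,\qquad E_0=H(0)+\epsilon^2(\|h\|^2+N).$$
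Note that $\mathbf EE_0\le CN\epsilon^2\Delta$.

Let $p_t$ be the density of $(\theta\bmod2\pi,\omega)$, and let $\pi_T=e^{-H/T}/Z_T$. The free energy and the dissipation are
$$F(t)=T\operatorname{Ent}(p_t|\pi_T)+NT\Lambda,\qquad Q(t)=\alpha\int_1^tq(s)\,ds,\qquad q=\mathbb E\|\omega+T\nabla_\omega\ln p\|^2 .$$
For a threshold $\kappa>0$, we measure fast motion by $f_i=\omega_i^2\,\mathbf 1\{|\omega_i|>\kappa\}$.

**Lemma 4.** *For $t\ge1$,*
$$F(t)+Q(t)=F(1)+W(t)-W(1), \tag{8}$$
$$E(t)\le CF(t),\qquad F(1)+\sup_{s\le1}|W(s)|\le CE_0, \tag{9}$$
$$\|\mathbb E\omega\|^2\le q,\qquad \sum_i\mathbb Ef_i\le2q+6NTe^{-\kappa^2/4T}. \tag{10}$$

*Proof.* The Fokker–Planck equation is
$$\partial_tp=-\omega\cdot\nabla_\theta p+(\nabla_\theta H-\epsilon h)\cdot\nabla_\omega p+\alpha\nabla_\omega\cdot(\omega p+T\nabla_\omega p).$$
It is hypoelliptic, and its drift has bounded derivatives. For $t\ge1$, the density is therefore smooth and decays rapidly in $\omega$ together with its derivatives.

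Multiply by $H+T\ln p$ and integrate by parts. To justify this, use $\ln(p+\delta)$ and let $\delta\to0$. The Hamiltonian terms vanish, the injection gives $\dot W$, and the last term gives $-\alpha q$. This is the standard balance (8). The bounds (9) are proved in Appendix A.

The first bound in (10) follows from $\mathbb E\nabla_\omega\ln p=0$. For the second, let $q_i$ be the contribution of node $i$ to $q$. By the logarithmic Sobolev inequality and Jensen's inequality, the law of $\omega_i$ has entropy at most $q_i/2T$ relative to $\mathcal N(0,T)$. Under that Gaussian law,
$$\mathbb Ee^{f_i/4T}\le1+\sqrt2\,e^{-\kappa^2/4T}.$$
The entropy inequality gives $\mathbb Ef_i\le2q_i+6Te^{-\kappa^2/4T}$. ∎

For $T=0$, we set $F=H$ and $q=\|\omega\|^2$. Then (8), (9) and the first bound in (10) follow from the energy identity.

### 3.3. Instability of a slipping line

Call a line *critical* if its phase difference is within $1/10$ of $\pi$ modulo $2\pi$. Every phase slip passes through this state. For an isolated vortex it is the familiar saddle between two pinning sites [10]. We need instability in every surrounding configuration.

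**Lemma 5.** *If a line $e$ is critical, there is a unit vector $v$, supported on eight nodes near $e$, with*
$$\sum_{e'}\cos g_{e'}\,(\nabla_{e'}v)^2\le-\tfrac1{24}.$$

*Proof.* Let $e$ join $(0,0)$ and $(1,0)$, with $g_e=\pi+\beta$. Put $v(0,0)=3$ and $v(-1,0)=v(0,\pm1)=1$. Extend by $v(1-x,y)=-v(x,y)$, and set $v=0$ elsewhere. Then $\|v\|^2=24$.

The squared gradient is $36$ on $e$. It is $4$ on each of the six other lines of the two squares containing $e$. It sums to $22$ over all remaining lines.

If $x+y+z\equiv\pi$, then
$$0\le|1-e^{ix}+e^{i(x+y)}|^2=3-2(\cos x+\cos y+\cos z).$$
Hence the three other cosines of each square sum to at most $3/2+|\beta|$. The quadratic form is at most
$$-36\cos\beta+8(3/2+|\beta|)+22\le-1\qquad(|\beta|\le1/10).$$
Normalizing $v$ finishes the proof. ∎

Noise removes a system from an unstable equilibrium in a time of order $\ln(1/T)$ [11]. The next lemma gives a local version that is uniform in the lattice size and in the state elsewhere. Its proof uses coupling by change of measure [12].

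**Lemma 6.** *There are $s_*,r_*\le C\Lambda$ and $\eta\ge c/\Lambda$ with the following property. Start (1), with any $h$, from any state in which $e$ is critical. With probability at least $c$, some node $i$ within distance $r_*$ of $e$ has*
$$\int_0^{s_*}|\omega_i|\,dt>\eta .$$

*Proof.* Call this event *escape*. Choose $\mu>0$ with $\mu^2+\alpha\mu=1/48$. Put $s_0=\Lambda/\mu$, $s_*=1+s_0$ and $\eta=c'/s_0$, with $c'$ small.

*A second solution.* Take $v$ from Lemma 5. Fix a smooth function $\beta$ with $\beta(0)=\dot\beta(0)=0$, $\beta(1)=1$ and $\dot\beta(1)=\mu$. On $[0,1]$, set $\theta'=\theta+w$ with $w=\sqrt T\beta(t)v$. Then $\theta'$ solves (1) with $dB$ replaced by $dB+u\,dt$, where
$$\sqrt{2\alpha T}\,u=\ddot w+\alpha\dot w+\nabla^*(\sin\nabla\theta'-\sin\nabla\theta).$$
The process $u$ is adapted and $\|u\|\le C$. After time $1$, let both solutions use the same noise.

By Girsanov's theorem, $\theta'$ has the original law under a measure whose density $Z$ satisfies $\mathbb EZ^{-1}\le C$. If $\theta$ escapes with probability $x$, Cauchy–Schwarz shows that $\theta'$ escapes with probability at most $C\sqrt x$. We show that at least one of them always escapes. Then $1\le x+C\sqrt x$, which proves the lemma.

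*Localization.* After time $1$, the difference $w=\theta'-\theta$ solves
$$\ddot w+\alpha\dot w+\nabla^*(a\nabla w)=0,\qquad a=\int_0^1\cos(g+y\nabla w)\,dy .$$
Since $|a|\le1$, the operator $\nabla^*a\nabla$ is uniformly bounded in the norm weighted by $\exp(\operatorname{dist}(i,e))$. By Gronwall's inequality, this norm of $w$ is at most $C\sqrt Te^{Cs_0}$ up to time $s_*$. Choose the integer $r_*\le Cs_0$ large enough that the part of $w$ at distance at least $r_*$ has norm at most $C\sqrt Te^{-s_0}$.

Suppose neither solution escapes. Within distance $r_*$, we then have $|w_i|\le2\eta$ and $|a-\cos g(0)|\le2\eta$. It follows that
$$\|w\|\le C\eta r_*+C\le C. \tag{11}$$
With the frozen Hessian $\mathsf A=\nabla^*\cos g(0)\nabla$, it also follows that
$$\ddot w+\alpha\dot w+\mathsf Aw=r,\qquad \|r\|\le C\eta\|w\|+C\sqrt Te^{-s_0}.$$

*Growth.* Write $w(1+s)=e^{\mu s}z(s)$. Then $z(0)=\sqrt Tv$, $\dot z(0)=0$, and
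$$\ddot z+(\alpha+2\mu)\dot z+(\mathsf A+\tfrac1{48})z=e^{-\mu s}r .$$
The energy $\mathcal E=\frac12\|\dot z\|^2+\frac12\langle z,(\mathsf A+\frac1{48})z\rangle$ satisfies $\mathcal E(0)\le-T/96$ and
$$\dot{\mathcal E}\le-\tfrac\alpha2\|\dot z\|^2+C\eta^2\|z\|^2+CTe^{-2s_0}.$$
Put $Y=\int_0^{s_0}\|\dot z\|^2ds$. Since $\|z(s)\|^2\le2T+2s_0Y$, integration gives
$$\mathcal E(s_0)\le-\frac T{96}-\Big(\frac\alpha2-C\eta^2s_0^2\Big)Y+CTs_0(\eta^2+e^{-2s_0})\le-\frac T{200}.$$
The last step holds for small $c'$ and small $T$, and (4) makes $T$ small.

As $\|\mathsf A\|\le8$, we have $\mathcal E\ge-4\|z\|^2$. Hence
$$\|w(s_*)\|\ge ce^{\mu s_0}\sqrt T=c/\sqrt T,$$
which contradicts (11). ∎

### 3.4. Phase slips and dissipation

Fix a smooth nondecreasing staircase $S$ with $S(x+2\pi)=S(x)+2\pi$ and $S=0$ for $|x|\le\pi-1/10$. Its derivative vanishes on non-critical lines. The function $\chi(x)=x-S(x)$ is periodic and satisfies $\chi^2\le C(1-\cos x)$. We count slips by
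$$\Sigma(t)=\sum_e\mathbb E\int_1^tS'(g_e)\,|\dot g_e|\,ds .$$
Each full passage of a line through the critical arc contributes at least $2\pi$ to the integral.

Choose $\kappa=\eta/(2s_*)\ge c\Lambda^{-2}$. By (4), $\kappa^2/4T\ge c\Gamma^2$. Set
$$M(t)=\sup_{1\le s\le t}\,[F(s)+Q(s)]+NTt\,e^{-\kappa^2/4T}.$$

**Lemma 7.** $\Sigma(t)\le C\Lambda^4M(t)$.

*Proof.* By (10), the quantity $\mathcal F=\sum_i\int_1^t\mathbb Ef_i\,ds$ is at most $CM$.

In an escape, speeds below $\kappa$ contribute at most $\eta/2$ to $\int|\omega_i|$. So the escaping node has $\int f_i\ge\kappa\eta/2$. Lemma 6 and the Markov property give
$$\mathbb P(e\text{ critical at }s)\le\frac C{\kappa\eta}\sum_{\operatorname{dist}(i,e)\le r_*}\int_s^{s+s_*}\mathbb Ef_i\,ds' .$$
Summed over $e$ and integrated over $1\le s\le t-s_*$, this is at most $Cr_*^2s_*\mathcal F/(\kappa\eta)$.

For $e=ij$ we have $|\dot g_e|\le2\kappa+(f_i+f_j)/\kappa$. These times therefore contribute at most
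$$C\big(r_*^2s_*/\eta+1/\kappa\big)\mathcal F\le C\Lambda^4M$$
to $\Sigma$.

On the remaining interval, of length at most $s_*$, use
$$\sum_eS'(g_e)|\dot g_e|\le C\sum_e\big(\dot g_e^2+1-\cos g_e\big)\le CH .$$
By (9), it contributes at most $C\Lambda M$. ∎

### 3.5. Upper bound on the autocorrelation

We need two facts that do not involve the dynamics. They are proved in Appendices B and C.

**Lemma 8.** *If $\nabla U=X+Y$ with $\|X\|^2\le M$ and $\|Y\|_1\le M/\lambda$, then $U=U_1+U_2$ with*
$$\|\nabla U_1\|^2\le CM,\qquad \|\nabla U_2\|_1\le CM/\lambda .$$

**Lemma 9.** *Fix $c_1>0$. Take $c_0$ small and $C_0$ large in terms of $c_1$, and let $2\le\ell\le\min(L,\lceil\sqrt{t_-}\rceil)$ be an integer. There are a random field $h_{\rm res}$ and a random number $\Psi$ such that, for all $u$,*
$$|\langle h-h_{\rm res},u\rangle|\le\min\big(\Psi\|\nabla u\|,\ c_1\Gamma\|\nabla u\|_1\big),$$
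*and*
$$\mathbf E\Psi^2\le CN\ln\ell,\qquad \mathbf E\|h_{\rm res}\|^2\le CN\big(\ell^{-2}\mathbf 1_{\ell<L}+e^{-c\Gamma^2}\big).$$
*The constant $c$ may depend on $c_1$.*

Fix $1\le s\le t$, and put $U=\mathbb E[\theta(s)-\theta(1)]$ and $M=M(t)$. Splitting $g=\chi(g)+S(g)$ gives $\nabla U=X+Y$. By (9), Lemma 7 and (10), respectively,
$$\|X\|^2\le CM,\qquad \|Y\|_1\le C\Lambda^4M,\qquad \|U\|^2\le tQ(t)/\alpha\le CtM .$$

Apply Lemma 8 with $\lambda=\Lambda^{-4}$. Then use the first bound of Lemma 9 on $U_1$ and the second on $U_2$:
$$|W(s)-W(1)|=\epsilon|\langle h,U\rangle|\le C\epsilon\Psi\sqrt M+Cc_1\epsilon\Gamma\Lambda^4M+C\epsilon\|h_{\rm res}\|\sqrt{tM}.$$
Here $C$ does not depend on $c_1$, and $\epsilon\Gamma\Lambda^4=1$. Choose $c_1$ with $Cc_1\le1/4$. The work gained from slips is then a small fraction of $M$, and
$$|W(s)-W(1)|\le\tfrac12M+C\epsilon^2\big(\Psi^2+t\|h_{\rm res}\|^2\big). \tag{12}$$

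On the other hand, (8) gives
$$M\le F(1)+\sup_{1\le s\le t}|W(s)-W(1)|+N\epsilon^2te^{-c\Gamma^2}.$$
Insert (12), absorb $M/2$, and average over the disorder. With (9), we obtain
$$\mathbf E\sup_{s\le t}|W(s)|\le CN\epsilon^2\Big(\Delta+\ln\ell+t\ell^{-2}\mathbf 1_{\ell<L}+te^{-c\Gamma^2}\Big). \tag{13}$$
Take $\ell=\min(L,\lceil\sqrt t\rceil,\lceil\sqrt{t_-}\rceil)$. Since $e^{-c\Gamma^2}\le1/t_-$, Eq. (2) gives the upper bound in (5).

### 3.6. Lower bounds on the autocorrelation

Let $\bar M=t^{-1}\int_1^t(F+Q)\,ds$. By (2), (8) and (9),
$$\mathcal I(t)\ge\frac{c\,\mathbf E\bar M}{N\epsilon^2}-C\Delta. \tag{14}$$

Choose a smooth probability density $\varphi$ on $[t/4,t/2]$, vanishing at the ends, with $\varphi\le C/t$ and $|\dot\varphi|\le C/t^2$. Averaging (1) over the noise and against $\varphi$ gives
$$\epsilon h=\nabla^*J+y,\qquad J=\int\varphi\,\mathbb E\sin g\,ds,\qquad y=\int(\alpha\varphi-\dot\varphi)\,\mathbb E\omega\,ds. \tag{15}$$
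We have $|J_e|\le1$. Using $\sin^2g\le2(1-\cos g)$, (9), (10) and $Q(t/2)\le2\bar M$, we also have
$$\|J\|^2\le C\bar M,\qquad \|y\|^2\le C\bar M/t. \tag{16}$$

*The logarithm.* Test (15) against $u=(\nabla^*\nabla+1/t)^{-1}h$. Since $\langle h,u\rangle=\|\nabla u\|^2+\|u\|^2/t$, Eq. (16) gives
$$\epsilon\langle h,u\rangle\le C\sqrt{\bar M\,\langle h,u\rangle}.$$
With the Laplacian eigenvalues $\lambda_k=4-2\cos k_1-2\cos k_2\le|k|^2$, it follows that
$$\mathbf E\bar M\ge c\epsilon^2\sum_{k\ne0}\frac1{\lambda_k+1/t}\ge cN\epsilon^2\ln t_L .$$
By (14), this proves the lower bound in (5).

*The plateau.* We use the cut argument of [5], applied to the irregular sets of [6]. By (3), choose $n\le\exp(C\epsilon^{-4/3})$ with $\mathbf E\mathcal S_n\ge3/\epsilon+1$. For large $C_1$, the condition $L^2\ge t_+$ ensures $L\ge2n+2$.

With probability at least $15/16$, a given square of side $2n+1$ contains a set $A$ with $\zeta(A)\ge3|\partial A|/\epsilon$. The correction from the spatial mean is small, because $|A|\le L|\partial A|/4$ and $L\bar\zeta$ is standard Gaussian. Indeed, $|A||\bar\zeta|\le|\partial A|/\epsilon$ with probability at least $15/16$.

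So with probability at least $7/8$ we have $\epsilon h(A)\ge2|\partial A|$. Summing (15) over $A$ and using $|J_e|\le1$ then gives
$$\sum_{i\in A}y_i\ge|\partial A|\ge4\sqrt{|A|},\qquad\text{hence}\qquad \sum_{i\in A}y_i^2\ge16 .$$
The lattice contains at least $cN/n^2$ disjoint squares. Therefore
$$\mathbf E\|y\|^2\ge cN/n^2. \tag{17}$$
Equations (14), (16) and (17) give (6) for large $C_1$.

This subsection did not use Lemmas 5–9 or the second bound in (10), so it also applies at $T=0$. Theorem 1 is proved. ∎

### 3.7. The steady state

By the ergodicity stated in Sec. 2.3, $\mathbb E\omega(t)\to\bar\omega$ and $W(t)/t\to\mathcal P:=\epsilon\langle h,\bar\omega\rangle$. The coupling force is bounded, so $\mathbb E\|\omega(t)\|^2\le C(N+\|h\|^2)$. Long-time limits therefore commute with $\mathbf E$.

Itô's formula gives
$$\dot E=\dot W-\alpha\mathbb E\|\omega\|^2+\alpha NT. \tag{18}$$
The spatial mean of $\omega$ is an Ornstein–Uhlenbeck process with stationary variance $T/N$. In the steady state, (18) thus reads $\mathbf E\mathcal P=\alpha N\Omega_{\rm ex}$. Together with $\bar C_\omega(\infty)=\mathbf E\mathcal P/(b\epsilon^2(N-1))$, this gives the first identity of Theorem 2.

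Dividing (8) by $t$ and using (10) gives $\alpha\|\bar\omega\|^2\le\mathcal P$. Hence $V\le\Omega_{\rm ex}$.

The stationary force balance is $\epsilon h=\nabla^*J+\alpha\bar\omega$ with $|J_e|\le1$. So (17) applies to $y=\alpha\bar\omega$, and $V\ge\epsilon^2/t_+$.

Finally, divide (13) by $t$ and let $t\to\infty$, using Fatou's lemma and $\ell=\min(L,\lceil\sqrt{t_-}\rceil)$. This gives both upper bounds of Theorem 2. ∎

### 3.8. Comparison with the simulations

| Observable | Simulations [1] | This work |
|---|---|---|
| Noiseless tail of $C_\omega$ | $\rho=0.50(2)$ | $\sqrt{\alpha/2\pi\tau}$, with an error bound |
| Noisy tail | $\rho\simeq1$ | $\mathcal I(t)\asymp\ln t$, allowing vortices |
| End of the power law | Set by system size | At $\exp(\epsilon^{-4/3+o(1)})$ on all large lattices |
| Late-time plateau | Ascribed to finite size | $\exp(-\epsilon^{-4/3+o(1)})$ as $L\to\infty$ |

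The theorems are asymptotic in weak disorder. The runs of [1] do not satisfy (4), so we do not decide the origin of the particular plateaus seen there. We also use $t_0=0$, whereas those runs use $t_0=1$.

## 4. Conclusion

Algebraic frequency relaxation is a property of the nonlinear two-dimensional KM, but it has a finite lifetime even as $L\to\infty$. With weak noise, we determined this lifetime and the final plateau up to powers of $\ln(1/T)$ in the exponent.

A slipping line is always unstable, so each slip costs dissipation. Up to the scale $\exp(\epsilon^{-4/3+o(1)})$, the injections cannot supply that cost indefinitely. Beyond it, some regions exceed the capacity of their boundaries and must drift.

Three questions remain. With noise, the decay law is proved in time-integrated form, and a pointwise version is open. Without noise, we have the lower bounds and Proposition 3, but no matching upper bound in the vortex regime. Finally, Lemma 5 uses the uniform square lattice, so the results do not cover heterogeneous transmission networks or the measured spectra in [1].

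## Appendix A. Energy and initial entropy

We prove (9). For $T\le1$, integrating over $|\theta_i|,|\omega_i|\le\sqrt T$ gives $Z_T\ge(cT)^N$. Also $Z_T\le Z_{2T}\le C^N$. The entropy inequality with $\phi=H/2T$ yields
$$E\le2T\operatorname{Ent}(p|\pi_T)+2T\ln(Z_{2T}/Z_T)\le CF .$$

By (18), $\dot E\le\epsilon^2\|h\|^2/4\alpha+\alpha NT$. Hence $E(s)$ and $|W(s)|$ are at most $CE_0$ for $s\le1$. So is $\mathbb E\|\epsilon h-\nabla^*\sin g\|^2$.

Let $p_1^0$ be the density at time $1$ when this force is removed from (1). It is a product of Gaussians wrapped in $\theta$, and is bounded by $(C/T)^N$. Girsanov's theorem gives $\operatorname{Ent}(p_1|p_1^0)\le CE_0/T$. Therefore
$$F(1)=E(1)+T\!\int p_1\ln p_1+T\ln Z_T+NT\Lambda\le C(E_0+NT\Lambda)\le CE_0 .$$

## Appendix B. Proof of Lemma 8

This is the Lipschitz truncation of [13], on a lattice. Comparing $|X_e|$ with $|Y_e|$ on each line gives
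$$\sum_e\min\big(|\nabla_eU|^2,\lambda|\nabla_eU|\big)\le4\|X\|^2+2\lambda\|Y\|_1\le6M. \tag{19}$$
Let $d_i=\max_{e\ni i}|\nabla_eU|$. Let $d_i^*$ be the largest average of $d$ over squares containing $i$, and put $G=\{d^*\le\lambda\}$.

The weak-type maximal inequality and (19) give
$$|G^c|\le\frac C\lambda\sum_{d_i>\lambda/2}d_i\le\frac{CM}{\lambda^2}.$$
Telescoping the $\ell^1$ Poincaré inequality over dyadic squares gives
$$|U_i-U_j|\le C\operatorname{dist}(i,j)\,(d_i^*+d_j^*).$$
So $U$ is $C\lambda$-Lipschitz on $G$. Let $U_1$ be an extension from $G$ with the same constant, taking $U_1=0$ if $G$ is empty. Put $U_2=U-U_1$.

On lines inside $G$, we have $\nabla U_2=0$ and $|\nabla U_1|=|\nabla U|\le\lambda$. There are at most $4|G^c|$ other lines. With (19),
$$\|\nabla U_1\|^2\le6M+C\lambda^2|G^c|\le CM,$$
$$\|\nabla U_2\|_1\le\sum_{|\nabla_eU|>\lambda}|\nabla_eU|+C\lambda|G^c|\le CM/\lambda. \qquad ∎$$

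## Appendix C. Proof of Lemma 9

Partition the lattice into rectangles $R$ with sides in $[\ell,2\ell)$. On $R$, put $h^R=\zeta-\bar\zeta_R$, where $\bar\zeta_R$ is the mean over $R$. Let $\gamma_R$ be the best constant in $|\langle h^R,u\rangle|\le\gamma_R\|\nabla u\|_1$, using only lines inside $R$. Decomposing $u$ into level sets shows that
$$\gamma_R=\max_{A\subset R,\ 0<|A|\le|R|/2}\frac{|h^R(A)|}{|\partial_RA|},$$
where $\partial_RA$ is the boundary of $A$ inside $R$.

Such a set meets at most $4|\partial_RA|$ rows. Indeed, if no row is full, each row that it meets contributes a boundary line. If one row is full, at least half the columns contribute one, so $|\partial_RA|\ge\ell/2$. The same holds for columns.

Viewing $R$ inside $\mathbb Z^2$, we get $|\partial A|\le17|\partial_RA|$ and $|A|\le8\ell|\partial_RA|$. Thus
$$\gamma_R\le17\max_{A\subset R}\frac{|\zeta(A)|}{|\partial A|}+8\ell|\bar\zeta_R| .$$
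The maximum is attained on a connected set, and $\ell\bar\zeta_R$ is Gaussian with variance at most one. Apply (3) around each node of $R$, for both signs, and take a union bound:
$$\mathbf P\big(\gamma_R>C(\ln\ell)^{3/4}+x\big)\le Ce^{-cx^2}.$$

Call $R$ good if $\gamma_R\le c_1\Gamma$. For small $c_0$ and large $C_0$, we have $C(\ln\ell)^{3/4}\le c_1\Gamma/2$. So $R$ is bad with probability at most $Ce^{-c\Gamma^2}$.

Set $h_{\rm res}=h-h^R$ on good rectangles and $h_{\rm res}=h$ on bad ones. The $\ell^1$ bound is then immediate. The Euclidean bound holds with
$$\Psi^2=\sum_R\langle h^R,(\nabla^*\nabla)_R^{-1}h^R\rangle,$$
where the Laplacians have free boundaries. Summing their inverse nonzero eigenvalues gives $\mathbf E\Psi^2\le CN\ln\ell$.

The field of rectangle means of $h$ has expected squared norm equal to the number of rectangles minus one. This is at most $N\ell^{-2}\mathbf 1_{\ell<L}$. By Cauchy–Schwarz, the bad rectangles add at most $CNe^{-c\Gamma^2}$ to $\mathbf E\|h_{\rm res}\|^2$. ∎

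## Appendix D. Proof of Proposition 3

Put $n=\ln L$ and consider $t\le L^2$. Let $G_t(k)$ solve $\ddot G+\alpha\dot G+\lambda_kG=0$ with $G_0=0$ and $\dot G_0=1$. The linearized solution, marked by a superscript $0$, has $\omega^0=\epsilon\Phi_th$ with $\Phi_t=G_t+b\dot G_t$.

*Linear estimates.* Near $k=0$, the characteristic roots are $-|k|^2/\alpha+O(|k|^4)$ and $-\alpha+O(|k|^2)$. Elsewhere their real parts are at most $-c$. Hence, on $[-\pi,\pi]^2$ and for $j\le2$,
$$|\partial_k^jG_t|\le C(1+t)^{j/2}e^{-c|k|^2t},\qquad \Phi_t=\alpha^{-1}e^{-|k|^2t/\alpha}+O\big((1+t)^{-1}e^{-c|k|^2t}\big).$$
Summing $\Phi_t$ and $\Phi_t^2$ over $k\ne0$ gives the claimed formulas for the linear model, with relative error $O(1/t+t/L^2)$.

On $\mathbb Z^2$ we have $\|f\|_1^2\le C\|f\|\,\|(1+|x|^2)f\|$. With Parseval's identity, this bounds the $\ell^1$ norms of the kernels of $G_t\nabla^*$ and $\nabla G_t\nabla^*$ by $C(1+t)^{-1/2}$ and $C(1+t)^{-1}$, respectively. Periodization does not increase these norms.

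The Gaussian variables $g_e^0(t)$ and $\dot g_e^0(t)$ have variances at most $C\epsilon^2n$ and $C\epsilon^2(1+t)^{-2}$. Their time derivatives are bounded by $C\epsilon\|h\|$. Take a union bound over the lines and a time grid of mesh $L^{-5}$. Outside an event of probability $CL^{-20}$, for all $t\le L^2$,
$$|g_e^0(t)|\le C\epsilon n,\qquad |\dot g_e^0(t)|\le C\epsilon\sqrt n/(1+t).$$

*Nonlinear correction.* Duhamel's formula gives
$$g-g^0=\int_0^t\nabla G_{t-s}\nabla^*(g-\sin g)\,ds,\qquad \omega-\omega^0=\int_0^tG_{t-s}\nabla^*\big[(1-\cos g)\dot g\big]\,ds .$$
The first identity gives $\sup|g|\le C\epsilon n+Cn\sup|g|^3$. Since $\epsilon^2n^3$ is small, continuity in time implies $|g|\le C\epsilon n$.

Take the gradient of the second identity and use
$$\int_0^t\frac{ds}{(1+t-s)(1+s)}\le\frac{Cn}{1+t}.$$
The nonlinear term has relative size $C\epsilon^2n^3$ and can be absorbed. This gives $|\dot g|\le C\epsilon\sqrt n/(1+t)$, and therefore
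$$|(1-\cos g)\dot g|\le C\epsilon^3n^{5/2}/(1+t).$$
The second identity now yields $|\omega_i-\omega_i^0|\le C\epsilon^3n^{7/2}t^{-1/2}$.

For the correlation, move $G_{t-s}\nabla^*$ onto $h$ and use $\mathbf E\|\nabla G_th\|\le C\sqrt N/(1+t)$. On the same event, the contribution to $\mathbf E|\langle h,\omega-\omega^0\rangle|$ is at most $CN\epsilon^3n^{7/2}/t$. Both corrections thus have relative size $O(\epsilon^2n^{7/2})$.

On the exceptional event, (18) gives $\|\omega\|^2\le C\epsilon^2\|h\|^2(1+t)$, and the same holds for $\omega^0$. By Cauchy–Schwarz, this event adds a relative error $O(L^{-6})$. This proves the formulas for $\Omega$ and $\bar C_\omega$, and the one for $C_\omega$ follows from its definition. ∎
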